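\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\mca}[1]{{\mathcal{#1}}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\ep{\varepsilon}
\def\SH{\mathrm{SH}}
\def\FH{\mathrm{FH}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\St}{St}

\begin{document}

\title[Symplectic homology, polygons and the inradius]
{Symplectic homology of disc cotangent bundles, closed polygons, and the inradius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over any field, the filtered symplectic homology of the disc cotangent bundle of a smooth bounded domain $V\subset\R^n$ is computed by closed polygons with vertices outside $V$, filtered by perimeter. We apply this to Irie's upper bound $2(n+1)r(V)$ for the capacity and for the shortest periodic billiard trajectory, where $r(V)$ is the inradius. For billiards, and for the capacity over $\Q$, the optimal replacement of $2(n+1)$ is $(\sqrt2+o(1))n$, and we find it exactly for $n\le3$. Over $\Z_2$ it is at least $3\lfloor n/2\rfloor$, so the capacity depends on the field.
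\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Throughout, $V$ is a bounded domain (connected open set) in $\R^n$ with smooth boundary, $D^*V:=\{(q,p)\in T^*\R^n\mid q\in V,\ |p|<1\}$, and $\F$ is a field. We write $\SH_*^{[a,b)}(D^*V;\F)$ for the symplectic homology of Floer and Hofer \cite{FH}, with the conventions of \cite{Ir1}. For $S\subset\R^n$, let $\Lambda(S)$ be the space of $W^{1,2}$-loops $S^1=\R/\Z\to S$, and let $\Lambda^{<b}(S)$ consist of those of length less than $b$. Irie \cite{Ir1} expressed $\SH_*^{[a,b)}(D^*V;\Z_2)$ in terms of these spaces. We extend his theorem to all fields, and then replace the loop spaces by a combinatorial object.

We need the following notation.
\begin{itemize}
\item A \emph{word} of \emph{degree} $k\ge0$ in a set $X$ is a sequence $(x_1,\dots,x_k)$ of \emph{letters} $x_i\in X$. Repetitions are allowed.
\item $T_*(X)$ is the $\F$-vector space with the words as a basis, and
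\[
\partial(x_1,\dots,x_k):=\sum_i(-1)^{i-1}(x_1,\dots,\widehat{x_i},\dots,x_k).
\]
\item If $X\subset\R^n$, the \emph{perimeter} of a word is $|x_1-x_2|+\dots+|x_k-x_1|$. The words of perimeter less than $b$, including the empty word, span a subcomplex $P^{<b}_*(X)\subset T_*(X)$.
\end{itemize}

\begin{thm}\label{thm:main}
For any field $\F$ and any $a<0<b$, there are isomorphisms
\[
\SH^{[a,b)}_*(D^*V;\F)\cong
H_*\bigl(\Lambda^{<b}(\bar V),\Lambda^{<b}(\bar V)\setminus\Lambda(V);\F\bigr)
\cong H_*\bigl(P^{<b}(\R^n\setminus\bar V)\bigr).
\]
They commute with the maps which increase $b$.
\end{thm}

\begin{rem}
Over $\Z_2$, the first isomorphism is \cite[Theorem 1.1]{Ir1}. It was extended to fiberwise convex sets, again over $\Z_2$, in \cite{Ir3}. The passage to other fields only requires the orientations of Abbondandolo and Schwarz \cite{AS1,AS2}. The new point is the second isomorphism. The complex $P^{<b}$ is a cyclic variant of the complex defining blurred magnitude homology \cite{LS,Ot}, where the closing edge is not counted. See \cite{As} for a relation between magnitude homology and closed geodesics.
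\end{rem}

\subsection{Capacity, billiards and inradius}
Following Hermann's description \cite{Her} of the Floer--Hofer capacity $c_\FH$ of \cite{FHW}, we make the following definition.

\begin{defn}
$c_\F(D^*V)$ is the infimum of those $b>0$ for which the map $\SH_n^{[-1,\ep)}(D^*V;\F)\to\SH_n^{[-1,b)}(D^*V;\F)$ is zero for some $\ep\in(0,b)$.
\end{defn}

Let $r(V):=\sup_{x\in V}\dist(x,\partial V)$ be the inradius. A \emph{periodic billiard trajectory} is a nonconstant closed polygonal curve in $\bar V$ whose corners (\emph{bounces}) lie on $\partial V$ and obey the law of reflection. Let $\xi(V)$ be the infimum of their lengths. We check in Section 3 that $c_{\Z_2}(D^*V)=c_\FH(D^*V)$ and that $\xi(V)\le c_\Q(D^*V)$. Irie \cite[Proposition 1.2, Theorem 1.6]{Ir1} proved
\begin{equation}\label{eq:irie}
\xi(V)\le c_\FH(D^*V)\le2(n+1)\,r(V).
\end{equation}
Theorem \ref{thm:main} allows us to determine how the best constant grows. Set
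\[
\kappa_n:=(n+1)\sqrt{2(n+1)/n}.
\]
This is the length of a closed polygon through the vertices of a regular $n$-simplex of circumradius $1$.

\begin{thm}\label{thm:upper}
\begin{enumerate}
\item There is an absolute constant $C$ such that, for all $n\ge2$ and all $V\subset\R^n$,
\[
c_\Q(D^*V)\le\bigl(\sqrt2+C(\log n)^{-1/13}\bigr)(n+1)\,r(V).
\]
\item $c_\F(D^*V)\le\kappa_n\,r(V)$ holds for every $\F$ if $n\le2$, and for $\F=\Q$ if $n=3$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:lower}
For any $n\ge1$ and $L<\kappa_n$, there exists $V\subset\R^n$ with $r(V)\le1$ and $\xi(V)\ge L$.
\end{thm}

Together with $\xi(V)\le c_\Q(D^*V)$, these theorems give the optimal constants.

\begin{cor}\label{cor:opt}
Both $\sup_V\xi(V)/r(V)$ and $\sup_Vc_\Q(D^*V)/r(V)$, taken over $V\subset\R^n$, are $(\sqrt2+o(1))\,n$ as $n\to\infty$. For $n=1,2,3$ both are equal to $\kappa_n$, that is, to $4$, $3\sqrt3$, $8\sqrt6/3$.
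\end{cor}

The corollary remains true if only trajectories with at most $n+1$ bounces are counted (Proposition \ref{prop:billiard}).

\begin{rem}
The estimate $\xi(V)\le2(n+1)r(V)$ is due to Artstein-Avidan and Ostrover \cite{AO} for convex $V$, and it was extended to Riemannian manifolds with boundary in \cite{Ir2}, where the sharpness of the length estimate is left undecided beyond the case of a segment. We know of no earlier improvement of (\ref{eq:irie}) for general domains, and of no earlier examples with $\xi(V)/r(V)$ of order $n$.
\end{rem}

\subsection{Dependence on the coefficients}
One would like to have Theorem \ref{thm:upper} (1) for $c_\FH$ itself. This is false, so the change of coefficients in Theorem \ref{thm:main} is essential.

\begin{thm}\label{thm:mod2}
For any $n\ge4$, there exists $V\subset\R^n$, a ball with finitely many small balls removed, such that $c_\FH(D^*V)\ge3\lfloor n/2\rfloor\,r(V)$. In particular, $c_\Q(D^*V)<c_\FH(D^*V)$ if $n$ is large.
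\end{thm}

\begin{rem}
Dependence on coefficients is known for spectral invariants of closed manifolds \cite{KS} and for higher equivariant capacities \cite{CGG,De}. The obstruction behind Theorem \ref{thm:mod2} is of Borsuk--Ulam type. It is a homological relative of the ``snakes'' between almost antipodal points in the work of Erschler and Mitrofanov \cite{EM}.
\end{rem}

\begin{rem}
We do not know whether the suprema in Corollary \ref{cor:opt} equal $\kappa_n$ for $n\ge4$. Our error term is large, and Theorem \ref{thm:upper} (1) improves on $2(n+1)$ only in high dimensions. Over $\Z_2$, we only locate the growth rate of the optimal constant between $3/2$ and $2$.
\end{rem}

\subsection{Organization of the paper}
Section 2 proves Theorem \ref{thm:main}. Section 3 relates $c_\F$ to constant loops and to billiards. Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:mod2} are proved in Sections 4, 5 and 6, which are independent of each other. Floer theory enters only through Lemma \ref{lem:signs}. If one takes Lemma \ref{lem:cap} as the definition of $c_\F$, the results on billiards do not use it.

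\section{Proof of Theorem \ref{thm:main}}

To match the grading of $T_*$, the complexes $C_*$ of oriented simplicial chains and $S_*$ of singular chains are augmented, and graded by the number of vertices. Thus $H_k(S_*(Y))=\tilde H_{k-1}(Y)$. Chain maps are required to be the identity in degree $0$. For an open set $X\subset\R^n$ we put
\[
Y^b(X):=\{\gamma\in\Lambda^{<b}(\R^n)\mid\gamma(S^1)\cap X\ne\emptyset\}.
\]

\subsection{Coefficients}

\begin{lem}\label{lem:signs}
Let $X=\R^n\setminus\bar V$ and $a<0<b$. Over any field, and compatibly with increasing $b$,
\[
\SH_*^{[a,b)}(D^*V)\cong H_*\bigl(\Lambda^{<b}(\R^n),Y^b(X)\bigr)
\cong H_*\bigl(\Lambda^{<b}(\bar V),\Lambda^{<b}(\bar V)\setminus\Lambda(V)\bigr).
\]
The second isomorphism is induced by the inclusions of both pairs into $(\Lambda^{<b}(\R^n),\Lambda^{<b}(\R^n)\setminus\Lambda(V))$.
\end{lem}

\begin{proof}
Over $\Z_2$ this is proved in \cite[Section 4]{Ir1}. The passage to the limit of Hamiltonians and the second isomorphism (Sections 4.1 and 4.4 there) use only homotopies, excision and direct limits. Transversality and the $C^0$-estimates do not involve coefficients. It remains to count the moduli spaces of Sections 4.2 and 4.3 there with signs.

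We orient Floer cylinders and hybrid half-cylinders as in \cite[Sections 2 and 3]{AS2}. The gluing argument given there, which does not depend on how compactness is obtained, shows that the signed count of half-cylinders is a chain map from the Morse complex to the Floer complex twisted by signs $\delta([u])$. Here $\delta([u])=1$ whenever the chosen vertical-preserving unitary trivializations along the ends of $u$ extend to such a trivialization along $u$. On $T^*\R^n$, orthonormalizing $\partial_{p_1},\dots,\partial_{p_n}$ gives a global trivialization of this kind, and we use it everywhere. Hence there is no twist, and the maps $\Psi^m$ of \cite[Section 4.2]{Ir1} are chain maps over $\Z$. They are triangular with diagonal entries $\pm1$, so they are isomorphisms.

The spaces $\mca N^0,\mca N^1$ of \cite[Section 4.3]{Ir1} are one-parameter families of hybrid moduli spaces. We orient them by adding the parameter direction. The same gluing rules then give the chain homotopies which show that the $\Psi^m$ commute with the monotonicity maps. Finally we tensor with $\F$.
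\end{proof}

\subsection{From loops to polygons}
Since $\Lambda^{<b}(\R^n)$ is convex, the middle group in Lemma \ref{lem:signs} is $H_*(S_*(Y^b(X)))$. Theorem \ref{thm:main} is therefore a consequence of the next proposition.

\begin{prop}\label{prop:poly}
For nonempty open sets $X\subset\R^n$ there are a complex $G^b(X)$ and quasi-isomorphisms
\[
P^{<b}_*(X)\longleftarrow G^b(X)\longrightarrow S_*(Y^b(X)),
\]
natural with respect to enlarging $X$ and $b$.
\end{prop}

\begin{proof}
Write $Y=Y^b(X)$. For a nonempty finite set $\tau\subset[0,1)\times X$, let
\[
A_\tau:=\{\gamma\in\Lambda^{<b}(\R^n)\mid\gamma(t)=x\text{ for all }(t,x)\in\tau\}.
\]
These sets are convex and cover $Y$. We have $A_\tau\neq\emptyset$ if and only if $\tau=\{(t_i,x_i)\}$ with $t_1<\dots<t_k$ and $(x_1,\dots,x_k)$ of perimeter less than $b$. Such $\tau$ form a simplicial complex $\mca N$. Let $L\subset S_*(Y)$ be spanned by the affine simplices, and $L'\subset L$ by those contained in some $A_\tau$. As $Y$ is open in a normed space, $L\to S_*(Y)$ is a quasi-isomorphism.

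\textbf{Step 1.} We use Dowker's argument \cite{Do}. Let $G^b(X)$ be the augmented complex of product cells $\tau\times\sigma$, where $\tau\in\mca N$ and $\sigma$ is an affine simplex in $A_\tau$. For fixed $\tau$, the admissible $\sigma$ are the affine simplices of a nonempty convex set. For fixed $\sigma$, the admissible $\tau$ are all nonempty finite subsets of a nonempty set. Hence both projections $G^b(X)\to C_*(\mca N)$ and $G^b(X)\to L'$ are quasi-isomorphisms.

\textbf{Step 2.} Forgetting the times is a quasi-isomorphism $C_*(\mca N)\to P_*^{<b}(X)$ (compare \cite{Se}). Indeed, doubling a letter does not change the perimeter, so the nonempty words of perimeter less than $b$ form a simplicial set. For any simplicial set $N$, consider the complex generated by pairs consisting of times $t_1<\dots<t_k$ in $[0,1)$ and a $(k-1)$-simplex of $N$. As a functor of $N$, it is free on the standard simplices. It is acyclic on them, since a cycle can be coned off using the last vertex and a time later than all times in the cycle. By acyclic models, its projection to the unnormalized chain complex of $N$ is a homotopy equivalence.

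\textbf{Step 3.} It remains to prove $H_*(L,L')=0$. Barycentric subdivision preserves $L'$ and acts trivially on this group. So any class is carried by a pair $(Z,Z_0)$ of finite simplicial complexes and a simplexwise affine map $f:Z\to Y$ which sends each simplex of $Z_0$ into some $A_\tau$. Let $I$ be the finite set of times occurring in these $\tau$.

Each $\gamma\in Y$ lies in $X$ during a nonempty open set of times. By compactness, there are finite sets of times $I_0,\dots,I_{\dim Z}$, disjoint from each other and from $I$, such that $\gamma(I_j)\cap X\neq\emptyset$ for all $\gamma\in f(Z)$ and all $j$. For $t\in\bigcup I_j$ fix $\chi_t\in C^\infty(S^1)$ which is $1$ at $t$ and $0$ at the other points of $I\cup\bigcup I_j$.

Now replace $Z$ by a fine subdivision, and let $Z''$ be its second barycentric subdivision. For a vertex $v$ of $Z''$ and each $j$, at most one barycenter $\beta_j(v)$ of a $j$-simplex of $Z$ has $v$ in its closed star in $Z''$. Summing over those $j$ for which it exists, set
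\[
f'(v):=f(v)+\sum_j\sum_{t\in I_j}\chi_t\cdot\bigl(f(\beta_j(v))(t)-f(v)(t)\bigr),
\]
and extend $f'$ affinely. If the subdivision is fine enough, the affine prisms between $f$ and $f'$ lie in $Y$. Over $Z_0$ they belong to $L'$, because the values at times in $I$ are unchanged. Finally, each simplex of $Z''$ lies in the closed star of the barycenter $\beta$ of some $j$-simplex. Choose $t\in I_j$ with $x:=f(\beta)(t)\in X$. Then $f'$ sends this simplex into $A_{\{(t,x)\}}$. Thus the class is zero.
\end{proof}

\subsection{The class of constant loops}
Let $X=\R^n\setminus\bar V$. The constant loops over the fundamental class of $(\bar V,\partial V)$ define a class $\nu^b$ of degree $n$ in the groups of Theorem \ref{thm:main}. Let $Q$ be a closed cube with $\bar V$ in its interior. In $H_n(\Lambda^{<b}(\R^n),Y^b(X))$, the class $\nu^b$ is given by the constant loops over $Q$. Hence in $S_*(Y^b(X))$ it is given by those over $\partial Q$.

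\begin{lem}\label{lem:nu}
Triangulate $\partial Q$, and let $\Phi:C_*(\partial Q)\to P_*^{<b}(X)$ be a chain map sending each simplex $\sigma$ to words with letters in $\sigma$. Then $\Phi[\partial Q]$ represents $\nu^b$.
\end{lem}

\begin{proof}
First, $P_*^{<b}(U)$ is acyclic for nonempty convex $U$. To see this, let $h_s$ be the homothety of ratio $s\in[0,1]$ about a point of $U$, and let $z$ be a cycle. If $|s-s'|$ is small enough, depending only on $z$, the prism between $h_s(z)$ and $h_{s'}(z)$ consists of words of perimeter less than $b$. So $z$ is homologous to a cycle in a single letter, which is a boundary.

Let $U_\sigma\subset X$ be the $\ep$-neighborhood of $\sigma$, for a small $\ep$. All three complexes of Proposition \ref{prop:poly} are acyclic for $U_\sigma$. The acyclic carrier theorem gives a chain map $C_*(\partial Q)\to G^b(X)$ carried by the $G^b(U_\sigma)$. It also shows that the two projections of this map are homotopic to $\Phi$ and to the inclusion of constant loops.
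\end{proof}

\section{Capacity and periodic billiard trajectories}

We keep the notation $X=\R^n\setminus\bar V$. Let $\varphi_s$ be the flow of a compactly supported vector field on $\R^n$ pointing outwards along $\partial V$. For $s>0$, it maps a uniform neighborhood of $X$ into $X$.

\begin{lem}\label{lem:cap}
$c_\F(D^*V)=\inf\{b\mid\nu^b=0\}>0$.
\end{lem}

\begin{proof}
Given $b$, take $\ep$ small. Deform $\gamma\in Y^\ep(X)$ first through $\varphi_s\circ\gamma$, and then through $\varphi_1\circ((1-s)\gamma+s\gamma(0))$, $0\le s\le1$. This homotopy stays in $Y^b(X)$ and ends in constant loops in $X$. By Alexander duality, $\tilde H_{n-1}(X)$ is spanned by $[\partial Q]$. So the image of $\SH_n^{[-1,\ep)}\to\SH_n^{[-1,b)}$, which always contains $\nu^b$, is spanned by it for small $\ep$. This proves the equality.

If $p\in V$ and $b<2\dist(p,\partial V)$, then $\gamma\mapsto\gamma(0)$ maps $Y^b(X)$ to $\R^n\setminus\{p\}$, where $[\partial Q]\neq0$. So $\nu^b\ne0$, as in \cite{Ir1}.
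\end{proof}

By \cite[Corollary 1.4]{Ir1}, the infimum in Lemma \ref{lem:cap} is $c_\FH(D^*V)$ when $\F=\Z_2$.

\begin{prop}\label{prop:billiard}
If $0<a<c_\Q(D^*V)<b$, then $V$ has a periodic billiard trajectory with at most $n+1$ bounces and length in $[a,b]$. In particular, $\xi(V)\le c_\Q(D^*V)$.
\end{prop}

\begin{proof}
Put
\[
E^a:=\{\gamma\in\Lambda(\bar V)\mid\|\dot\gamma\|_{L^2}<a\},\quad
B_\delta:=\{\gamma\in\Lambda(\bar V)\mid\dist(\gamma(S^1),\partial V)<\delta\}.
\]
By \cite[Theorem 1.2 (ii)]{Ir2}, the required trajectory exists provided that
\[
\varprojlim_{\delta\to0}H_{n+1}(E^b\cup B_\delta,E^a\cup B_\delta;\Z)\neq0 .
\]
Let $z$ be a fundamental chain of $(\bar V,\partial V)$, viewed as a chain of constant loops. Since $\nu^b=0$ over $\Q$, there are an integer $k\ne0$ and an integral chain $y$ in $\Lambda^{<b}(\bar V)$ such that $\partial y-kz$ lies in $\Lambda(\bar V)\setminus\Lambda(V)$. Reparametrization to constant speed is continuous in $W^{1,2}$ \cite{An}, preserves images and fixes constant loops. So we may assume that $y$ lies in $E^b$. Then $y$ defines an element of the inverse limit, with boundary
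\[
k[z]\in H_n(E^a\cup B_\delta,B_\delta)\cong H_n(E^a,E^a\cap B_\delta).
\]
Take $a<a'<c_\Q(D^*V)$. For small $s>0$ and then small $\delta$, composition with $\varphi_s$ maps the last pair to $(\Lambda^{<a'}(\R^n),Y^{a'}(X))$. It sends $k[z]$ to $k\nu^{a'}$, which is nonzero over $\Q$.
\end{proof}

\section{Capacity and inradius}

In this section we prove Theorem \ref{thm:upper}. Let $\mca K$ be the simplicial complex whose simplices are the finite subsets of $\R^n$ contained in some closed unit ball.

\begin{lem}\label{lem:reduce}
Suppose that there is a chain map $\Phi:C_*(\mca K)\to T_*(\R^n)$, defined in degrees at most $n+1$, which sends each simplex $S$ to a combination of words in $S$ of perimeter at most $B$. Then $c_\F(D^*V)\le B\,r(V)$ for all $V\subset\R^n$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:cap} and scaling, it suffices to show $\nu^b=0$ when $r:=r(V)<1$ and $b>B$. Triangulate $Q$ with mesh less than $(1-r)/2$. For each vertex $v$, choose $f(v)\in X=\R^n\setminus\bar V$ with $|f(v)-v|<(1+r)/2$, taking $f(v)=v$ on $\partial Q$. Then $f$ is a simplicial map to $\mca K$, and $\Phi f_*$ takes values in $P_*^{<b}(X)$. By Lemma \ref{lem:nu}, $\nu^b$ is represented by $\partial\Phi f_*[Q]$.
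\end{proof}

\subsection{Dimensions at most three}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:upper} (2)}]
Any $k$ points in a unit ball satisfy $\sum_{i<j}|x_i-x_j|^2\le k^2$. Hence their perimeter, averaged over all orderings, is at most $k\sqrt{2k/(k-1)}=\kappa_{k-1}$. For $k\le3$ the perimeter does not depend on the ordering. So for $n\le2$, we define $\Phi$ by any total order on $\R^n$.

Let $n=3$ and $\F=\Q$. In degrees $k\le3$, let $\Phi$ be the signed average over all $k!$ orderings. Name the vertices of a tetrahedron $0,1,2,3$ so that the word $0123$ has perimeter at most $\kappa_3$. Let $z$ be the signed average of its eight rotations and reflections. Let $\iota$ exchange the letters $0$ and $2$. The terms of $\partial z-\Phi\partial[0,1,2,3]$ not containing $3$ add up to
\begin{multline*}
(1-\iota)\Bigl(-\tfrac18(2\cdot012+120+201)+\tfrac16(012+120+201)\Bigr)\\
=-\tfrac1{24}(1-\iota)(2\cdot012-120-201)
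=-\tfrac1{24}\,\partial(1-\iota)(2012-0120).
\end{multline*}
The words $2012$ and $0120$ have perimeter at most $\kappa_2$. The other three faces are symmetric to this one. So we can correct $z$ by such words to get a chain with boundary $\Phi\partial[0,1,2,3]$, and we take it as $\Phi[0,1,2,3]$. Now apply Lemma \ref{lem:reduce}.
\end{proof}

\subsection{Outline for large dimensions}
From now on in this section, $\F=\Q$.

\begin{prop}\label{prop:key}
For every integer $\ell\ge2$ there is a chain map $C_*(\mca K)\to T_*(\R^n)$ which sends each simplex $S$ with $k$ vertices to words in $S$ of perimeter at most
\[
(\sqrt2+6/\ell)\,k+2\exp(C_0\ell^{13}).
\]
Here $C_0$ is an absolute constant.
\end{prop}

Theorem \ref{thm:upper} (1) follows from Lemma \ref{lem:reduce}. We take $\ell=\lfloor(\log n/2C_0)^{1/13}\rfloor$ if this is at least $2$, so that the last term is at most $2\sqrt n$. For the finitely many other $n$, we take $\ell=2$.

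The idea of the proof is as follows. Consider probability measures on a unit ball which have variance $u$, but small variance in each direction. Two random points of one such measure have squared distance about $2u$. Random points of two such measures have squared distance at most about $4-2u$. If at least half of the steps of a word are of the first kind, the average step is at most about $\sqrt2$. Such words can be built whenever the available measures form a connected family. We will select families with boundedly many components, and average over the components. This average is the only place where we need $\Q$.

\subsection{Sections over a poset}
For a poset $\mca P$, let $C_*(\mca P)\subset T_*(\mca P)$ be spanned by the strictly increasing words, which we call \emph{flags}. Suppose that sets $E(p)$ are given, with $E(p)\subset E(p')$ for $p\le p'$. A \emph{section} of $E$ is a chain map which sends each flag $(p_1,\dots,p_k)$ into $T_k(E(p_k))$. An \emph{$\ell$-section} is such a map defined in degrees at most $\ell$. Note that $\partial$ is a graded derivation for the concatenation of words.

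\begin{lem}\label{lem:block}
Every $\ell$-section $\Phi$ extends to a section in which each word of degree $k$ is a concatenation of $\lceil k/\ell\rceil$ words occurring in values of the given $\ell$-section.
\end{lem}

\begin{proof}
For flags of degree $\ell+1$ put $R:=\Phi\partial$. Then $\partial R=0$ and $R\partial=0$. For $p=(p_1,\dots,p_k)$ with $m:=k-\ell\ge1$, define recursively
\[
\Phi(p):=\Phi(p_1,\dots,p_m)\cdot R(p_m,\dots,p_k).
\]
By induction, $\partial\Phi(p)=\Phi(\partial(p_1,\dots,p_m))\cdot R(p_m,\dots,p_k)$. For $m=1$ this is $\Phi(\partial p)$. For $m\ge2$, the terms which omit $p_i$ with $i<m$ agree with those of $\Phi(\partial p)$. The remaining terms agree because $R\partial(p_{m-1},\dots,p_k)=0$ reads
\[
\sum_{i\ge m}(-1)^{i-1}R(p_{m-1},\dots,\widehat{p_i},\dots,p_k)=(-1)^{m-1}R(p_m,\dots,p_k).\qedhere
\]
\end{proof}

\subsection{A finite coloring}
Let $\mca P$ be the poset of nonempty simplices of $\mca K$. Put $\delta:=1/\ell$ and $K:=25\ell^4$. For a probability measure $\mu$ on $S\in\mca P$, let $a(\mu)$ be its barycenter, $\Cov\mu$ its covariance operator, and $v(\mu):=\operatorname{tr}\Cov\mu$. If $S$ lies in the unit ball with center $o$, then
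\begin{equation}\label{eq:var}
|a(\mu)-o|^2+v(\mu)\le1.
\end{equation}
Using the operator norm, set
\[
J(\mu):=v(\mu)-K\|\Cov\mu\|.
\]
This is at most $1$, and it vanishes on point masses. We attach the following data to $S$.
\begin{itemize}
\item $t(S)\in[0,1]$ is the largest multiple of $\delta^2/8$ such that some $\mu$ on $S$ has $J(\mu)\ge t(S)$.
\item $u(S)\in[0,1]$ is the least multiple of $\delta$ such that
\[
M(S):=\{\mu\text{ on }S\mid J(\mu)\ge t(S),\ u(S)\le v(\mu)<u(S)+\delta\}
\]
is nonempty. We regard $M(S)$ as a graph, joining two measures if their barycenters are at distance at most $\delta$.
\item $p(S)$ is the largest number of pairwise nonadjacent vertices of $M(S)$, and $m(S)\le p(S)$ is its number of components.
\end{itemize}
Every $\mu\in M(S)$ satisfies $\|\Cov\mu\|\le1/K$. We call $(t(S),u(S),p(S),m(S))$ the \emph{color} of $S$. The next proof is an energy increment argument, of the kind used for regularity lemmas.

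\begin{lem}\label{lem:color}
\begin{enumerate}
\item There are at most $\exp(C_0\ell^{13})$ colors.
\item If $S\subset S'$ have the same color, then $M(S)\subset M(S')$, and this inclusion is bijective on components.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\theta:=\delta^2/8K$ and $q:=4/\theta=800\ell^6$. It suffices to show $p(S)<q^{q^2}$. Suppose not, and divide $[0,4]$ into $q$ intervals of length $\theta$. Ramsey's theorem gives $\mu_1,\dots,\mu_q\in M(S)$ whose barycenters $a_i$ satisfy $|a_i-a_j|>\delta$ and $|a_i-a_j|^2\in[d,d+\theta]$ for $i\ne j$, with a single $d\le4$.

Let $\lambda$ be the uniform measure on the $a_i$. Then $v(\lambda)=\frac1{2q^2}\sum_{i,j}|a_i-a_j|^2\ge\delta^2/4$. If $\sum c_i=0$ and $\sum c_i^2=1$, then
\[
\Bigl|\sum c_ia_i\Bigr|^2=-\frac12\sum_{i\ne j}c_ic_j|a_i-a_j|^2\le\frac d2+\frac{\theta q}2 .
\]
The maximum of the left side is $q\|\Cov\lambda\|$. Hence $\|\Cov\lambda\|\le\theta$ and $J(\lambda)\ge\delta^2/8$. The measure $\mu:=\frac1q\sum\mu_i$ on $S$ has $\Cov\mu=\frac1q\sum\Cov\mu_i+\Cov\lambda$. Therefore $J(\mu)\ge t(S)+\delta^2/8$, contradicting the definition of $t(S)$.

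(2) The inclusion holds since $t$ and $u$ agree. A set of $p(S)$ pairwise nonadjacent vertices of $M(S)$ is also maximal in $M(S')$, so it meets every component of $M(S')$. The map on components is thus onto, and $m(S)=m(S')$.
\end{proof}

\subsection{Sections over one color}
Let $\mca Q\subset\mca P$ be the subposet of sets of one color $(t,u,p,m)$.

\begin{lem}\label{lem:pairs}
There is a section of $S\mapsto M(S)$ over $\mca Q$ in which every word of degree $k$ consists of $\lceil k/2\rceil$ consecutive blocks, each block being one measure or two adjacent measures.
\end{lem}

\begin{proof}
Let $\tilde{\mca Q}$ be the poset of pairs $(S,\Gamma)$, where $S\in\mca Q$ and $\Gamma$ is a component of $M(S)$, ordered by inclusion in both entries. By Lemma \ref{lem:color} (2), its order complex is an $m$-sheeted covering of that of $\mca Q$. So the average of the $m$ lifts of a flag defines a chain map $C_*(\mca Q)\to C_*(\tilde{\mca Q})$.

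For each $(S,\Gamma)$ choose a vertex of $\Gamma$. For $(S,\Gamma)<(S',\Gamma')$, join the two chosen vertices by a path in $\Gamma'$, and regard it as a sum of words of degree $2$. This is a $2$-section of $(S,\Gamma)\mapsto\Gamma$. Extend it by Lemma \ref{lem:block}, and compose with the averaging map.
\end{proof}

\begin{lem}\label{lem:short}
There is an $\ell$-section of $S\mapsto S$ over $\mca Q$ all of whose nonempty words $(x_1,\dots,x_k)$ satisfy
$\sum_{i<k}|x_i-x_{i+1}|\le(\sqrt2+4\delta)(k-1)$.
\end{lem}

\begin{proof}
We compose the section of Lemma \ref{lem:pairs} with a chain map $\Psi$ which replaces measures by points.

\textbf{Step 1: choice of points.} Let $w=(\mu_1,\dots,\mu_k)$, $1\le k\le\ell$, be a word with letters in a single $M(S)$, $S\in\mca Q$, and put $a_i:=a(\mu_i)$. By induction on $k$, and then on $i$, we attach to the $i$-th letter a point $a_i+e_i(w)$ of the support of $\mu_i$. We require $|e_i(w)|^2\le u+2\delta$, and $|\langle e_i(w),\zeta\rangle|\le\delta$ for each of the following vectors $\zeta$:
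\begin{itemize}
\item $a_i-a_j$ for $j\neq i$, and $e_j(w)$ for $j<i$;
\item the vector $e$ attached to the same letter in a word obtained from $w$ by deleting one other letter.
\end{itemize}
There are fewer than $3\ell$ such vectors, each of norm at most $2$. Choose the point at random according to $\mu_i$. By Chebyshev's inequality, some inner product condition fails with probability at most $3\ell\cdot4/(K\delta^2)<\delta/2$. By Markov's inequality, $|e_i(w)|^2\le v(\mu_i)+\delta$ holds with probability at least $\delta/(v(\mu_i)+\delta)\ge\delta/2$. So a choice exists.

\textbf{Step 2: the chain map.} For $i\in I\subset\{1,\dots,k\}$, let $y(i,I)$ be the point attached to the letter $\mu_i$ in the subword of $w$ indexed by $I$. We obtain $\Psi(w)$ from the simplex $\{1,\dots,k\}$ by four operations.
\begin{itemize}
\item Barycentric subdivision gives a signed sum of flags $I_1\subset\dots\subset I_k$ with $|I_s|=s$.
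\item The Alexander--Whitney diagonal, followed by $I\mapsto\max I$ in the first factor, sends such a flag to
\[
\sum_s(\max I_1,\dots,\max I_s)\otimes(I_s,\dots,I_k).
\]
\item The Eilenberg--Zilber shuffle map turns this into words of $k$ pairs $(i,I)$. All these pairs satisfy $i\in I$.
\item Each $(i,I)$ is replaced by $y(i,I)$.
\end{itemize}
These operations are chain maps, and they are compatible with passing to subwords of $w$. Hence $\Psi$ is a chain map. Along each resulting word the index $i$ is nondecreasing. Each step either keeps $I$ fixed, or keeps $i$ fixed and adds one element to $I$.

\textbf{Step 3: the estimate.} By Step 1, a step of either type, from index $i$ to index $j\ge i$, has squared length at most $|a_i-a_j|^2+2u+10\delta$. Let $w$ be a word from Lemma \ref{lem:pairs}. If $i$ and $j$ are in one block, then $|a_i-a_j|^2\le\delta$. Otherwise $|a_i-a_j|^2\le4(1-u)$ by (\ref{eq:var}), and this happens at most $\lceil k/2\rceil-1\le(k-1)/2$ times. The sum of the squared lengths is therefore at most
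\[
(k-1)(2u+11\delta)+\frac{k-1}2\cdot4(1-u)=(k-1)(2+11\delta).
\]
We conclude by the Cauchy--Schwarz inequality, since $2+11\delta\le(\sqrt2+4\delta)^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:key}}]
Number the colors $1,\dots,N$. For each color $c$, extend the $\ell$-section of Lemma \ref{lem:short} to a section $\Phi_c$ by Lemma \ref{lem:block}. For a flag $p$ in $\mca P$, let $p^c$ be its possibly empty subflag of color $c$. Set
\[
\Phi(p):=\pm\,\Phi_1(p^1)\cdots\Phi_N(p^N),
\]
with the sign of the permutation which sorts $p$ by color. Since $\partial$ is a derivation, $\Phi$ is a section over $\mca P$.

Each word of degree $k$ in $\Phi$ is a concatenation of at most $k/\ell+N$ words from Lemma \ref{lem:short}. All its letters lie in one unit ball, so the steps between these words, and the closing step, have length at most $2$. Its perimeter is thus at most $(\sqrt2+4\delta)k+2(k/\ell+N)$. It remains to compose with the barycentric subdivision $C_*(\mca K)\to C_*(\mca P)$ and to use Lemma \ref{lem:color} (1).
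\end{proof}

\section{Domains without short periodic trajectories}

We now prove Theorem \ref{thm:lower}. The domain will be the gap between $n+1$ convex obstacles, arranged so that a periodic trajectory has to visit all of them.

Let $u_0,\dots,u_n\in\R^n$ be unit vectors with $\langle u_i,u_j\rangle=-1/n$ for $i\ne j$. For $R\ge n$, set
\[
p_j:=-Ru_j,\qquad X_i:=\conv\bigl(\{u_i\}\cup\{p_j\mid j\ne i\}\bigr).
\]

\begin{lem}\label{lem:tour}
If $L<\kappa_n$ and $R$ is large, every closed curve meeting all $X_i$ has length greater than $L$.
\end{lem}

\begin{proof}
Let $N_i$ be the convex cone spanned by $-u_j$, $j\ne i$. It contains $X_i$. Every $y\in N_i$ satisfies $\langle y,u_i\rangle\ge|y|/n$ and $\langle y,u_i-u_k\rangle\ge0$ for all $k$.

Suppose that, along a sequence $R\to\infty$, there are points $x_i\in X_i$ on a closed curve of length at most $L$. Some $k$ satisfies $\langle x_0,u_k\rangle\le0$, and then $|x_k|\le n\langle x_k,u_k\rangle\le nL$. So all $x_i$ stay bounded. Write $x_i=\lambda_iu_i+y_i$, where $\lambda_i$ is the weight of $u_i$ in a convex combination and $y_i\in N_i$. Since $\langle x_i,u_i\rangle=\lambda_i+(1-\lambda_i)R/n$, we get $\lambda_i\to1$. Passing to a subsequence, the limits of the $x_i$ lie in $u_i+N_i$. Taking inner products with $u_i-u_k$, we see that their mutual distances are at least $|u_i-u_k|=\kappa_n/(n+1)$. Hence $L\ge\kappa_n$, a contradiction.
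\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:lower}}]
Fix $R$ as in Lemma \ref{lem:tour}. By compactness, the conclusion persists for the $4\ep$-neighborhoods of the $X_i$, for some $0<\ep<1/4$. By convolution, take smooth convex functions $f_i$ with $|f_i-\dist(\cdot,X_i)|<\ep$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,2\ep]$ and to $0$ on $[3\ep,\infty)$. Put $G:=\sum_i\chi\circ f_i$. As $\langle\cdot,u_i\rangle\ge1$ on $X_i$, we have $G(0)=0$. Choose a regular value $\lambda\in(0,1)$ of $G$, and let $V$ be the component of $\{G<\lambda\}$ containing $0$. On $\bar V$ we have $f_i>2\ep$ for all $i$.

The $X_i$ cover the boundary of the simplex $\conv\{p_0,\dots,p_n\}$, so $V$ lies inside it. This simplex is the union of the sets $\conv(\{0\}\cup\{p_j\mid j\ne i\})$, and every point of the $i$-th set is within distance $1$ of $X_i$. Thus $r(V)\le1$.

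Consider a periodic billiard trajectory with bounces $x_1,\dots,x_s$. Let $v_k^-$ and $v_k^+$ be the incoming and outgoing unit vectors at $x_k$. Then $v_k^--v_k^+$ is a positive multiple of $\nabla G(x_k)$. Suppose that, for some $j$, we have $f_j(x_k)\ge3\ep$ for all $k$. For $i\ne j$ we have $p_j\in X_i$, so convexity gives
\[
\langle\nabla f_i(x_k),x_k-p_j\rangle\ge f_i(x_k)-f_i(p_j)>0 .
\]
Hence $\langle\nabla G(x_k),x_k-p_j\rangle\le0$. Summation by parts now shows that the length of the trajectory is
\[
\sum_k\langle x_{k+1}-x_k,v_k^+\rangle=\sum_k\langle x_k-p_j,v_k^--v_k^+\rangle\le0,
\]
which is absurd. So the trajectory meets the $4\ep$-neighborhood of every $X_j$, and its length exceeds $L$.
\end{proof}

\section{The capacity over $\Z_2$}

Finally we prove Theorem \ref{thm:mod2}. Here $\F=\Z_2$, $n\ge4$ and $m:=\lfloor n/2\rfloor$. We first give lengths to the edges of a triangulated sphere so that every fundamental cycle contains a long word. Then we realize these lengths, up to scale, as distances between obstacles.

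\subsection{A triangulated sphere}
By Whitney's theorem, $\R P^m$ embeds in $\R^n$. Choose a triangulation $\mca T$ of $S^n=\R^n\cup\{\infty\}$ in which $\infty$ is a vertex and $\R P^m$ is a full subcomplex $A$. Let $Z$ be the full subcomplex on the other vertices. Let $\alpha$ be a simplicial cocycle generating $H^1(A;\Z_2)$.

For a simplex $\sigma$ of $\mca T$, take orthonormal vectors $e_v$, $v\in\sigma$, and define linearly independent unit vectors
\[
s_v:=(\pm0.9,\ 0.4,\ \sqrt{0.03}\,e_v)\quad(v\in A),\qquad
s_v:=(0,\ -0.4,\ \sqrt{0.84}\,e_v)\quad(v\in Z).
\]
The signs are chosen to differ exactly on the edges where $\alpha=1$. Then $d(v,w):=|s_v-s_w|$ does not depend on the simplex containing $v$ and $w$. We have $d>1.8$ on edges of $A$ with $\alpha=1$, $d>1.25$ on edges of $Z$, and $d>1.52$ on edges joining $A$ to $Z$. The words whose letters span a simplex form the ordered chain complex of $\mca T$.

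\begin{lem}\label{lem:long}
Every ordered chain $y$ representing the generator of $H_n(S^n,\infty)$ contains a word whose perimeter with respect to $d$ is at least $3.04\,m$.
\end{lem}

\begin{proof}
Split a word $w$ into its subwords $w_A$ and $w_Z$. Let $[w_Z]\in C_*(Z)$ be the corresponding simplex, which is zero if a letter is repeated. If $w_A=(v_0,\dots,v_m)$, set
\[
\zeta(w):=\alpha(v_0,v_1)\cdots\alpha(v_{m-1},v_m)\,[w_Z],
\]
and set $\zeta(w):=0$ if $w_A$ has another degree. Since the cup power $\alpha^m$ is a cocycle, $\zeta$ commutes with $\partial$. It vanishes on words in the single letter $\infty$.

Compare $y$ with the fundamental cycle given by a total order of the vertices. We find that $\zeta(y)$ is homologous in $Z$ to $\sum_\tau\alpha^m(\tau)\operatorname{Lk}(\tau)$, where $\tau$ runs over the $m$-simplices of $A$. Each link has linking number one with $A$, and $\alpha^m[A]=1$. Hence $\zeta(y)\ne0$, and $y$ contains a word $w$ with $\zeta(w)\neq0$.

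Read $w$ cyclically, and let $k$ be the number of maximal runs of letters in $A$. There are $2k$ steps between $A$ and $Z$. There are $m+1-k$ steps within $A$, and all but at most one have $\alpha=1$. There are $n-m-k\ge m-k$ steps within $Z$, all between distinct vertices. Since $1.8+1.25\ge2\cdot1.52=3.04$, the lemma follows.
\end{proof}

\subsection{Realization in Euclidean space}
Put $\ep:=10^{-3}$, and let $\St(v)\subset S^n$ be the open star of a vertex $v$.

\begin{lem}\label{lem:foam}
There are functions $g_v\in C^\infty(S^n)$, one for each vertex, such that the sets $\sigma(x):=\{v\mid g_v(x)=\max_wg_w(x)\}$ have the following properties.
\begin{enumerate}
\item If $v\in\sigma(x)$, then $x\in\St(v)$. In particular, $\sigma(x)$ is a simplex.
\item For $x\in\R^n$ and real numbers $(c_v)_{v\in\sigma(x)}\ne0$ with $\sum c_v=0$,
\[
(1+\ep)^{-1}\Bigl|\sum c_vs_v\Bigr|<\Bigl|\sum c_v\nabla g_v(x)\Bigr|<(1+\ep)\Bigl|\sum c_vs_v\Bigr|.
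\]
\end{enumerate}
\end{lem}

\begin{proof}
Property (1) holds whenever each $g_v$ differs from the barycentric coordinate of $v$ by less than $1/(2n+2)$. Start with such smooth functions. By Sard's theorem, after adding small constants the vectors $\nabla g_v(x)$, $v\in\sigma(x)$, are affinely independent for every $x\in\R^n$. Then $F_k:=\{x\in\R^n\mid\#\sigma(x)=k\}$ is a submanifold, with normal space
\[
N_x=\Bigl\{\sum_{v\in\sigma(x)}c_v\nabla g_v(x)\Bigm|\sum c_v=0\Bigr\}.
\]
Since $\sigma(y)\subset\sigma(x)$ for $y$ near $x$, and $\sigma(\infty)=\{\infty\}$, the set where (2) fails is compact. It does not meet $F_1$. We remove it by downward induction on $k$.

Suppose that (2) holds on $F_j$ for all $j>k$, where $k\ge2$. Then the points of $F_k$ where it fails form a compact set. Choose a compactly supported smooth function $\chi:F_k\to[0,1]$ which equals $1$ on this set. Let $A_x$ be the positive symmetric operator on $N_x$ such that
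\[
\Bigl|A_x\sum c_v\nabla g_v\Bigr|^2=\chi(x)\Bigl|\sum c_vs_v\Bigr|^2+(1-\chi(x))\Bigl|\sum c_v\nabla g_v\Bigr|^2 .
\]
In a thin tubular neighborhood of $F_k$, consider the vector field $x+\zeta\mapsto(\log A_x)\zeta$, $\zeta\in N_x$, cut off in the normal direction. Its time-one map $\psi$ is as $C^0$-close to the identity as we like, and it is the identity near $\bigcup_{j>k}F_j$. It fixes each $x\in F_k$, and $d\psi_x$ is the identity on $T_xF_k$ and $A_x$ on $N_x$. Replace each $g_v$ by $g_v\circ\psi$. This preserves (1), the affine independence, and the sets $F_j$ for $j\ge k$. Now (2) holds on all these sets.
\end{proof}

Set $d(v,w):=2$ for distinct nonadjacent vertices. For $\eta>0$, define disjoint open sets
\[
X_v:=\{x\in\R^n\mid g_v(x)-g_w(x)>\eta\,d(v,w)^2/2\ \text{ for all }w\ne v\}.
\]
Fix an open ball $B$ such that $\R^n\setminus B\subset X_\infty$ for all small $\eta$.

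\begin{lem}\label{lem:obst}
For sufficiently small $\eta$, the following hold.
\begin{enumerate}
\item The $2n\eta$-neighborhood of $X_v$ lies in $\St(v)$.
\item If $v$ and $w$ are adjacent, then $\dist(X_v,X_w)\ge\eta\,d(v,w)/(1+\ep)$.
\item Every point of $\bar B$ is at distance less than $(1+\ep)^2\eta$ from $\bigcup_vX_v$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) holds because $X_v$ lies in $\{x\in S^n\mid v\in\sigma(x)\}$, a compact subset of $\St(v)$ independent of $\eta$.

Suppose that (2) fails along a sequence $\eta\to0$, for points $x_\eta\in X_v$ and $y_\eta\in X_w$. We may assume that they converge to $x\in\bar B$, and then $v,w\in\sigma(x)$. The function $g_v-g_w$ changes by more than $\eta\,d(v,w)^2$ between the two points. Near $x$, its gradient has norm less than $(1+\ep)d(v,w)$. This is a contradiction.

Suppose that (3) fails at points $x_\eta\to x$. We may assume that one vertex $v$ belongs to all $\sigma(x_\eta)$, hence to $\sigma(x)$. By Lemma \ref{lem:foam} (2), the functional $\sum c_w\nabla g_w(x)\mapsto\langle\sum c_ws_w,s_v\rangle$ on $N_x$ is represented by a vector $\zeta$ with $|\zeta|<1+\ep$. For $w\in\sigma(x)$ it satisfies
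\[
\langle\zeta,\nabla g_v(x)-\nabla g_w(x)\rangle=d(v,w)^2/2 .
\]
For $w\notin\sigma(x)$ we have $g_v(x)>g_w(x)$. By Taylor's formula, $x_\eta+(1+\ep)\eta\zeta\in X_v$ for small $\eta$, again a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:mod2}}]
Fix $\eta$ as in Lemma \ref{lem:obst}. By compactness, there is a finite set $E\subset\bigcup X_v$ such that every point of $\bar B$ is within $(1+\ep)^2\eta$ of $E$. Remove from $B$ small disjoint closed balls around the points of $E\cap B$, each contained in some $B\cap X_v$. The resulting domain $V$ has $r(V)\le(1+\ep)^2\eta$. Each point $x$ of $X:=\R^n\setminus\bar V$ lies in a unique $X_v$, and we write $\lambda(x):=v$.

Put $b:=3.04\,m\eta/(1+\ep)$, and suppose that $\nu^b=0$. Take a fine ordered triangulation of $\partial Q$, and let $z$ be its fundamental cycle, regarded as a sum of words. By Lemma \ref{lem:nu}, $z=\partial y$ for some $y\in P^{<b}_{n+1}(X)$. Regarded as a chain of affine simplices in $\R^n$, $y$ differs from a fundamental chain of $Q$ by a boundary. So it represents the generator of $H_n(S^n,\St(\infty))\cong H_n(S^n,\infty)$.

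By Lemma \ref{lem:obst} (1), the convex hull of a word $(x_1,\dots,x_{n+1})$ of $y$ lies in $\bigcap_i\St(\lambda(x_i))$. Thus the $\lambda(x_i)$ span a simplex, and the points $\sum t_ix_i$ and $\sum t_i\lambda(x_i)$ always lie in a common simplex of $\mca T$. The linear homotopy in $\mca T$ deforms $y$ to $\lambda(y)$, keeping the boundary in $\St(\infty)$. Hence $\lambda(y)$ represents the generator of $H_n(S^n,\infty)$. By Lemma \ref{lem:long} and Lemma \ref{lem:obst} (2), some word of $y$ has perimeter at least $b$. This is a contradiction.

Therefore $\nu^b\ne0$, and
\[
c_\FH(D^*V)\ge b\ge3.04\,(1+\ep)^{-3}m\,r(V)\ge3m\,r(V).
\]
The last assertion of the theorem follows from Theorem \ref{thm:upper} (1), because $3/2>\sqrt2$.
\end{proof}

\begin{thebibliography}{FHW}
\bibitem[AS1]{AS1} A. Abbondandolo, M. Schwarz, \emph{On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. 59 (2006).
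\bibitem[AS2]{AS2} A. Abbondandolo, M. Schwarz, \emph{Corrigendum: On the Floer homology of cotangent bundles}, Comm. Pure Appl. Math. 67 (2014); arXiv:1309.0148.
\bibitem[An]{An} D. V. Anosov, \emph{Some homotopies in a space of closed curves}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980).
\bibitem[AO]{AO} S. Artstein-Avidan, Y. Ostrover, \emph{Bounds for Minkowski billiard trajectories in convex bodies}, Int. Math. Res. Not. (2014); arXiv:1111.2353.
\bibitem[As]{As} Y. Asao, \emph{Magnitude homology of geodesic metric spaces with an upper curvature bound}, arXiv:1903.11794.
\bibitem[CGG]{CGG} E. \c{C}ineli, V. L. Ginzburg, B. Z. G\"urel, \emph{Filtered symplectic homology and closed Reeb orbits}, arXiv:2606.13372.
\bibitem[De]{De} A. Deutsch, \emph{Torsion phenomena in symplectic capacities via Clarke duality}, arXiv:2611.20238.
\bibitem[Do]{Do} C. H. Dowker, \emph{Homology groups of relations}, Ann. of Math. 56 (1952).
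\bibitem[EM]{EM} A. Erschler, I. Mitrofanov, \emph{Assouad--Nagata dimension and gap for ordered metric spaces}, arXiv:2109.12181.
\bibitem[FH]{FH} A. Floer, H. Hofer, \emph{Symplectic homology I: open sets in $\mathbb C^n$}, Math. Z. 215 (1994).
\bibitem[FHW]{FHW} A. Floer, H. Hofer, K. Wysocki, \emph{Applications of symplectic homology I}, Math. Z. 217 (1994).
\bibitem[Her]{Her} D. Hermann, \emph{Holomorphic curves and Hamiltonian systems in an open set with restricted contact-type boundary}, Duke Math. J. 103 (2000).
\bibitem[Ir1]{Ir1} K. Irie, \emph{Symplectic homology of disc cotangent bundles of domains in Euclidean space}, J. Symplectic Geom. 12 (2014); arXiv:1211.2184.
\bibitem[Ir2]{Ir2} K. Irie, \emph{Periodic billiard trajectories and Morse theory on loop spaces}, Comment. Math. Helv. 90 (2015); arXiv:1403.1953.
\bibitem[Ir3]{Ir3} K. Irie, \emph{Symplectic homology of fiberwise convex sets and homology of loop spaces}, J. Symplectic Geom. 20 (2022); arXiv:1907.09749.
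\bibitem[KS]{KS} Y. Kawamoto, E. Shelukhin, \emph{Spectral invariants over the integers}, preprint (2023).
\bibitem[LS]{LS} T. Leinster, M. Shulman, \emph{Magnitude homology of enriched categories and metric spaces}, Algebr. Geom. Topol. 21 (2021); arXiv:1711.00802.
\bibitem[Ot]{Ot} N. Otter, \emph{Magnitude meets persistence: homology theories for filtered simplicial sets}, Homology Homotopy Appl. 24 (2022).
\bibitem[Se]{Se} G. Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES 34 (1968).
\end{thebibliography}

\end{document}
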